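\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\let\le\leqslant
\let\ge\geqslant

\begin{document}
\title[Tauberian convolution operators]{Tauberian convolution operators on non-commutative compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the question whether a tauberian convolution operator on the group algebra $L_1(G)$ of a compact group must be Fredholm. The answer is negative for $G=SU(2)$: an explicit measure with six atoms defines an injective tauberian operator whose range is dense and not closed. The proof uses the Ramanujan bound for the Hecke operator at the prime $3$. For central measures the answer is positive on every compact group: such a measure defines a tauberian operator if and only if it is invertible modulo $L_1(G)$. The proof goes through a Wiener lemma for convolution algebras built on conjugation-invariant approximate subgroups.
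\end{abstract}

\section{Introduction}

A theorem of J.~G.~Wendel \cite{wendel} identifies the operators on $L_1(G)$ which commute with right translations: they are the convolutions $T_\mu f=\mu*f$ by finite measures $\mu$. If $G$ is compact, absolutely continuous measures give compact operators. Thus $T_\mu$ is Fredholm as soon as $\mu$ is invertible modulo $L_1(G)$.

A weaker property was introduced by N.~Kalton and A.~Wilansky \cite{kw}. An operator $T:X\to Y$ is \emph{tauberian} if $T^{**}$ maps $X^{**}\setminus X$ into $Y^{**}\setminus Y$. On $L_1$ this means that $T$ is bounded below on the functions whose support has small measure. M.~Gonz\'alez and A.~Mart\'inez-Abej\'on asked whether such an operator must have closed range and finite-dimensional kernel \cite[Problem 1]{gm}. W.~B.~Johnson, A.~B.~Nasseri, G.~Schechtman and T.~Tkocz \cite{jnst} found a counterexample, as a restriction of an ultraproduct of matrices. Recently Nasseri \cite{nasseri} constructed another one, with the Rademacher span as its kernel. These constructions carry no group invariance.

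The problem for convolution operators was taken up by L.~Cely, E.~M.~Galego and Gonz\'alez \cite{cgg1,cgg2}. They proved that on a non-compact abelian group a tauberian $T_\mu$ is invertible. On a compact abelian group they proved that it is Fredholm if its range is closed, or if $\mu$ has no singular continuous part. The remaining case was left open (see also the survey \cite{gonzalez}):
\begin{center}
\emph{Is every tauberian convolution operator on $L_1(G)$ Fredholm?}
\end{center}
The question was stated for abelian groups. On a general compact group it has two natural forms, for all measures and for central measures. In this paper we answer both.

For all measures the answer is negative. Realize $SU(2)$ as the group of unit quaternions and set
$$
\mu=\frac{\delta_i+\delta_j+\delta_k}{\sqrt3}-\delta_{(i+j+k)/\sqrt3}+2\delta_1+2\delta_{-1}.
$$
In Section \ref{sec-su2} we show (Theorem \ref{su2}) that $T_\mu$ is tauberian and not Fredholm. Moreover, for every transcendental $\lambda$ with $|\lambda|\le10^{-3}$ the operator $T_\mu+\lambda$ is tauberian and injective, and its range is dense and not closed. In particular, this is a counterexample to \cite[Problem 1]{gm} given by a finite formula.

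The closest precedent that we know of is an example of G.~Willis, presented in \cite{choi}, of a convolution operator on $\ell_1$ of a free group which is bounded below and not surjective. On a compact group one cannot argue in the free subgroup alone, because a set of small measure may meet its orbits in infinite sets. We use instead the principle of expander codes over the reals \cite{glr,bn}: a local uncertainty inequality is combined with the sparsity of small subgraphs. In our case the local inequality needs average degree less than $1+\sqrt3$, and this is exactly the limit in N.~Kahale's bound for $4$-regular Ramanujan graphs \cite{kahale}. The missing margin comes from the fact that degrees are integers.

For central measures the answer is positive on every compact group (Theorem \ref{central}). This includes the question in its original form. In Section \ref{sec-scale} we attach to a sequence of levels $t_n\to\infty$ a commutative Banach algebra, in which functions much smaller than $t_n$ are neglected, and we show that a tauberian $\mu$ is bounded below there. The main work is done in Section \ref{sec-radius}, where we prove a Wiener lemma for the functions of size comparable to $t_n$ (Theorem \ref{radius}). In Section \ref{sec-central} this allows us to divide by $\mu$ with a remainder of lower and lower level, until the remainder becomes a bounded function.

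\section{Definitions and notations}

\begin{notations}
Throughout, $G$ is an infinite compact group with identity $1$ and Haar probability measure $m$. We denote by $M(G)$ the algebra of finite regular complex measures, with the usual involution, and by $\delta_x$ the point mass at $x$. A measure or a function is \emph{central} if it is invariant under conjugation; it then commutes with all of $M(G)$. For a function $f$ and $\e>0$ we write
$$
f_{[\e]}=f\cdot1_{\{|f|>\e\}}.
$$
Convolution powers are denoted by $f^{*p}$, and $A^p$ is the $p$-fold product set of $A$. An operator is \emph{upper semi-Fredholm} if its range is closed and its kernel is finite-dimensional. Such operators are tauberian and form an open set \cite{gm}.
\end{notations}

We use tauberian operators through the following criterion \cite[Theorem 4.1.3 and Proposition 4.1.8]{gm}.

\begin{proposition}\label{criterion}
The operator $T_\mu$ is tauberian if and only if there are $c,r>0$ such that
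\begin{equation}\label{taub}
\|\mu*f\|_1\ge c\|f\|_1\qquad\text{whenever}\quad m\{f\ne0\}\le r.
\end{equation}
\end{proposition}

\subsection{The Hecke operator at the prime 3}\label{sec-hecke}

Let $G=SU(2)$ be the group of unit quaternions, $Q=\{\pm1,\pm i,\pm j,\pm k\}$ and $\tau=(i+j+k)/\sqrt3$. Let $\tau_1,\dots,\tau_4$ be the conjugates of $\tau$ under $Q$; they satisfy $\tau_a^2=-1$. We call a function or a set \emph{$Q$-invariant} if it is invariant under left multiplication by $Q$. The operator
$$
A\varphi(x)=\sum_{a=1}^4\varphi(\tau_ax)
$$
is self-adjoint on the $Q$-invariant functions in $L_2(G)$. The $32$ quaternions with integer coordinates and reduced norm $3$ are the elements $\sqrt3\,q\tau_a$, $q\in Q$, so $A$ is the Hecke operator at $3$. The next theorem is a consequence of Deligne's bound. It goes back to A.~Lubotzky, R.~Phillips and P.~Sarnak \cite{lps}; the pair $Q$, $\tau$ is the Pauli gate set of O.~Parzanchevski and Sarnak \cite{ps}.

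\begin{theorem}\label{ramanujan}
On the $Q$-invariant functions in $L_2(SU(2))$ with zero mean, $\|A\|\le2\sqrt3$.
\end{theorem}

\subsection{Approximate groups}

We need the non-commutative Balog--Szemer\'edi--Gowers theorem of T.~Tao \cite[Section 5]{tao}. It does not depend on the normalization of the Haar measure.

\begin{theorem}\label{bsg}
For every $K\ge1$ there is $K'$ with the following property. Let $A,B\subset G$ be non-empty open sets such that $\|1_A*1_B\|_2^2\ge K^{-1}m(A)^{3/2}m(B)^{3/2}$. Then there are $x\in G$ and an open symmetric set $H$ such that $H^2$ is covered by at most $K'$ left translates of $H$, and
$$
m(H)\le K'm(A),\qquad m(A\cap xH)\ge m(A)/K'.
$$
\end{theorem}

\section{A tauberian operator on $SU(2)$}\label{sec-su2}

In this section $G=SU(2)$, and we keep the notations of Subsection \ref{sec-hecke}. Set
\begin{equation}\label{def-mu}
\sigma=\frac{\delta_i+\delta_j+\delta_k}{\sqrt3},\qquad \mu=\sigma-\delta_\tau+2\delta_1+2\delta_{-1}.
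\end{equation}

We begin with the density of small subgraphs. The proof compares the entropy bound of N.~Alon, S.~Hoory and N.~Linial \cite{ahl} for non-backtracking walks with the spectral bound; a similar comparison is made in \cite{hmmp}. What matters is that $2.72<1+\sqrt3$.

\begin{lemma}\label{sparse}
There is $r_0>0$ such that $\langle A1_W,1_W\rangle\le2.72\,m(W)$ for every $Q$-invariant Borel set $W$ with $m(W)\le r_0$.
\end{lemma}

\begin{proof}
We work in $G/\{\pm1\}$, where the $\tau_a$ are involutions. Set $W_0=W$ and $W_{n+1}=\{x\in W_n:A1_{W_n}(x)\ge2\}$. These sets are $Q$-invariant, and
$$
\langle A1_{W_n},1_{W_n}\rangle\le\langle A1_{W_{n+1}},1_{W_{n+1}}\rangle+2m(W_n\setminus W_{n+1}).
$$
It is therefore enough to prove the lemma for $\bigcap W_n$. Thus we may assume that $m(W)>0$ and that $d=A1_W$ takes only the values $2,3,4$ on $W$. Define $\bar d$ and $\Lambda$ by
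$$
\bar d\,m(W)=\int_Wd\,dm,\qquad \bar d\,m(W)\log\Lambda=\int_Wd\log(d-1)\,dm.
$$

Consider the set $\Omega$ of pairs $(x,a)$ with $x,\tau_ax\in W$. Its measure is $\bar d\,m(W)$. From $(x,a)$ move to $(\tau_ax,b)\in\Omega$, where $b\ne a$ is chosen uniformly among the $d(\tau_ax)-1$ possibilities. A pair $(y,b)$ has $d(y)-1$ predecessors, so this Markov chain preserves the measure of $\Omega$. Let $(x_l,a_l)_{l\ge0}$ be the stationary chain.

Put $A_n\varphi(x)=\sum\varphi(\tau_{a_n}\cdots\tau_{a_1}x)$, the sum being taken over the words in which adjacent letters are distinct. Keeping only the paths that stay in $W$ and using Jensen's inequality, we get
\begin{equation}\label{walks}
\langle A_{n+1}1_W,1_W\rangle\ge\bar d\,m(W)\;\mathbb E\prod_{l=1}^n(d(x_l)-1)\ge2m(W)\Lambda^n.
\end{equation}
On the other hand, $A_1=A$, $A_2=A^2-4$ and $A_{n+1}=AA_n-3A_{n-1}$ for $n\ge2$. In terms of the Chebyshev polynomials of the second kind,
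$$
A_n=3^{n/2}\big(U_n-\tfrac13U_{n-2}\big)\big(A/(2\sqrt3)\big),\qquad n\ge2.
$$
Since $|U_n|\le n+1$ on $[-1,1]$, Theorem \ref{ramanujan} gives
$$
\langle A_{n+1}1_W,1_W\rangle\le2(n+2)3^{(n+1)/2}m(W)+4\cdot3^nm(W)^2.
$$
If $m(W)\le3^{-n}$, then \eqref{walks} yields $\Lambda^n\le(n+2)3^{(n+1)/2}+2$. As $\frac12\log3<0.55$, we can fix $n$ so that this implies $\log\Lambda\le0.55$. Set $r_0=3^{-n}$.

For $d=2,3,4$ we have $d\log(d-1)\ge3(d-2)\log2$; the last case is $81\ge64$. Integrating, we obtain $0.55\,\bar d\ge3(\bar d-2)\log2$, that is,
$$
\bar d\le\frac{6\log2}{3\log2-0.55}<2.72.\qedhere
$$
\end{proof}

\begin{corollary}\label{min}
If $\varphi\ge0$ is integrable and $Q$-invariant, and $m\{\varphi\ne0\}\le r_0$, then
$$
4\int_G\min\big(\varphi(x),\varphi(\tau x)\big)\,dm(x)\le2.72\,\|\varphi\|_1.
$$
\end{corollary}

\begin{proof}
By $Q$-invariance, the integral does not change if $\tau$ is replaced by any $\tau_a$. So the left-hand side equals $\int_0^\infty\langle A1_{\{\varphi>s\}},1_{\{\varphi>s\}}\rangle\,ds$, and Lemma \ref{sparse} applies.
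\end{proof}

\begin{proposition}\label{lower-su2}
If $f\in L_1(G)$ and $m\{f\ne0\}\le r_0/16$, then $\|f\|_1\le401\,\|\mu*f\|_1$.
\end{proposition}

\begin{proof}
Suppose first that $f$ is odd, $f(-x)=-f(x)$, and that $m\{f\ne0\}\le r_0/8$. Set $y=\mu*f=\sigma*f-\delta_\tau*f$. Since $i,j,k$ anticommute and have square $-1$, we have $\sigma*\sigma*f=-f$. Hence
$$
\delta_\tau*f=\sigma*f-y,\qquad f=-\sigma*\delta_\tau*f-\sigma*y.
$$
The function $|f|$ is even, and $g^{-1}=-g$ for $g=i,j,k,\tau$. With sums taken over $q\in\{i,j,k\}$, it follows that
$$
|f(\tau x)|\le\frac1{\sqrt3}\sum_q|f(qx)|+|y(x)|,\qquad
|f(x)|\le\frac1{\sqrt3}\sum_q|f(\tau qx)|+|\sigma*y(x)|.
$$
Put
$$
w(x)=|f(x)|+|f(\tau x)|,\qquad \varphi(x)=w(x)+\sum_qw(qx),\qquad b=|y|+|\sigma*y|.
$$
The sum of the two inequalities can be written as
$$
(1+\sqrt3)\,w(x)\le\varphi(x)+\sqrt3\,b(x).
$$
Since $w(\tau x)=w(x)$, we can use this both at $x$ and at $\tau x$:
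$$
(1+\sqrt3)\,w(x)\le\min\big(\varphi(x),\varphi(\tau x)\big)+\sqrt3\,\big(b(x)+b(\tau x)\big).
$$
The function $\varphi$ is $Q$-invariant, $m\{\varphi\ne0\}\le r_0$ and $\|\varphi\|_1=4\|w\|_1$. By Corollary \ref{min},
$$
(1+\sqrt3-2.72)\,\|w\|_1\le2\sqrt3\,\|b\|_1\le2\sqrt3\,(1+\sqrt3)\,\|y\|_1.
$$
As $\|w\|_1=2\|f\|_1$ and $1+\sqrt3-2.72>0.012$, we get $\|f\|_1\le400\,\|\mu*f\|_1$.

If $f$ is even, then $\mu*f=4f+(\sigma-\delta_\tau)*f$, so $\|\mu*f\|_1\ge(3-\sqrt3)\|f\|_1\ge\|f\|_1$. In general, split $f$ into its even and odd parts. The projections onto these parts are contractive, commute with $T_\mu$, and at most double the measure of the support. The statement follows.
\end{proof}

\begin{theorem}\label{su2}
Let $\mu$ be given by \eqref{def-mu} and let $|\lambda|\le10^{-3}$. Then $T_\mu+\lambda$ is a tauberian operator on $L_1(SU(2))$ which is not upper semi-Fredholm. If $\lambda$ is transcendental, this operator is injective and its range is dense and not closed.
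\end{theorem}

\begin{proof}
Put $\mu_\lambda=\mu+\lambda\delta_1$ and $c=1/401-|\lambda|$; note that $c>|\lambda|$. By Proposition \ref{lower-su2}, $\mu_\lambda$ satisfies \eqref{taub} with this $c$, so it defines a tauberian operator.

Let $\lambda$ be transcendental. The irreducible representations $\pi$ of $SU(2)$ are the symmetric powers of the two-dimensional one, so $\pi(\mu)$ has algebraic entries in a suitable basis. Thus every $\pi(\mu_\lambda)$ is invertible. By the Peter--Weyl theorem, $T_{\mu_\lambda}$ is injective and has dense range.

Suppose that the range is closed. Then $T_{\mu_\lambda}$ is invertible, and by Wendel's theorem $\mu_\lambda$ is invertible in $M(G)$. Taking discrete parts, we find a discrete measure $\gamma$ with $\mu_\lambda*\gamma=\delta_1$. For a finitely supported measure $\beta$ and a sufficiently small neighbourhood $V$ of the identity, \eqref{taub} applied to $\beta*1_V$ reads $\|\mu_\lambda*\beta\|\ge c\|\beta\|$. By density this holds for all discrete measures, so $\|\gamma\|\le1/c$.

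Now let $\pi$ be the two-dimensional representation. It is the restriction of a real-linear map on the quaternions, whence $\pi(\sigma)=\pi(\tau)$ and $\pi(\mu)=0$. Therefore $\pi(\gamma)=1/\lambda$ and $\|\gamma\|\ge1/|\lambda|>1/c$, a contradiction.

Finally, transcendental numbers are dense in the disc $|\lambda|\le10^{-3}$, and upper semi-Fredholm operators form an open set. So no $\lambda$ in this disc gives an upper semi-Fredholm operator.
\end{proof}

As in \cite{jnst}, one can pass to the adjoint. If $T$ is tauberian and injective, then $T^{**}$ is injective, so $T^*$ has dense range.

\begin{corollary}
There is a linear combination of six left translations which, as an operator on $L_\infty(SU(2))$, is injective, has norm dense range and is not surjective.
\end{corollary}

\section{The convolution algebra of a sequence of levels}\label{sec-scale}

From now on $G$ is an arbitrary infinite compact group, and $\mu$ is a central measure which satisfies \eqref{taub}. We may assume that $r\le1/2$.

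It will be convenient to change the normalization of the Haar measure. If measures are written as densities with respect to $tm$, then their norms and convolutions are unchanged, while the $L_\infty$-norms are divided by $t$. The first lemma uses random translations, in the manner of E.~M.~Stein \cite{stein}.

\begin{lemma}\label{random}
Let the norms be taken with respect to $tm$. Suppose that $tm\{f\ne0\}\le s$, where $0<s\le rt$, and that $\mu*f=h_1+h_2$. Then
$$
\tfrac c2\|f\|_1\le\|h_1\|_1+(2s/r)^{1/2}\|h_2\|_2.
$$
\end{lemma}

\begin{proof}
Let $N$ be the integer part of $rt/s$, so that $N\ge rt/(2s)$. Take independent uniform points $x_1,\dots,x_N\in G$ and independent uniform signs $\epsilon_l$, and set $F(y)=\sum_l\epsilon_lf(yx_l)$. Then $m\{F\ne0\}\le Ns/t\le r$, so $\|\mu*F\|_1\ge c\|F\|_1$.

Fix $y$ and $l$. Independently of $x_l$, all the terms $f(yx_{l'})$ with $l'\ne l$ vanish with probability at least $1-r\ge1/2$. Hence $\mathbb E\|F\|_1\ge N\|f\|_1/2$. Since $T_\mu$ commutes with right translations and $G$ has measure $t$, orthogonality of the signs gives
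$$
\mathbb E\|\mu*F\|_1\le N\|h_1\|_1+(tN)^{1/2}\|h_2\|_2.
$$
It remains to divide by $N$.
\end{proof}

Fix a sequence $t_n\to\infty$ and a free ultrafilter on $\mathbb N$. All limits in $n$ are taken along this ultrafilter. Let $\cE$ be the $*$-algebra of bounded sequences in $M(G)$, with $M(G)$ embedded as the constant sequences. Let $\cE_1$ be the ideal of sequences of absolutely continuous measures. We write its elements as $f=(f_n)$, where $f_n$ is the density with respect to $m_n=t_nm$, and we set $\|f\|_p=\lim\|f_n\|_{L_p(m_n)}$. The sequences with $\sup\|f_n\|_\infty<\infty$ form a $*$-ideal $\cJ$ of $\cE$.

\begin{definition}
For $\sigma\in\cE$ set
$$
\nm\sigma=\sup_{\e>0}\,\lim_n\,\inf\{\|\sigma_n-hm_n\|:\|h\|_\infty\le\e\}.
$$
\end{definition}

This is a seminorm. It is submultiplicative, because convolution with a measure $\beta$ increases the $L_\infty$-norm at most $\|\beta\|$ times. For $f\in\cE_1$ the infimum is $\int(|f_n|-\e)_+\,dm_n$. If $\e'<\e$, then
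$$
\|(|f|-\e)_+\|_1\le\|f_{[\e]}\|_1\le\|(|f|-\e')_+\|_1+(\e'/\e)\|f\|_1.
$$
It follows that
\begin{equation}\label{trunc}
\nm f=\sup_{\e>0}\|f_{[\e]}\|_1,\qquad \nm{f-f_{[\e]}}=\nm f-\|f_{[\e]}\|_1\to0\quad(\e\to0).
\end{equation}

\begin{proposition}\label{below}
For every $f\in\cE_1$ we have $\nm{\mu*f}\ge\frac c2\nm f$.
\end{proposition}

\begin{proof}
Let $0<\e'<\e$. The support of $(f_n)_{[\e]}$ has $m_n$-measure at most $s=1+\sup_n\|f_n\|_1/\e$, and $s\le rt_n$ for large $n$. Write $\mu*f_{[\e]}=h_1+h_2$, where
$$
h_1=(\mu*f)_{[\e']}-\mu*(f_{[\e']}-f_{[\e]}),\qquad h_2=\big(\mu*f-(\mu*f)_{[\e']}\big)-\mu*(f-f_{[\e']}).
$$
Then $\|h_1\|_1\le\nm{\mu*f}+\|\mu\|\,\nm{f-f_{[\e]}}$. Also $\|h_2\|_\infty\le(1+\|\mu\|)\e'$ and $\|h_2\|_1\le2\|\mu\|\|f\|_1$, so $\|h_2\|_2\to0$ as $\e'\to0$. By Lemma \ref{random},
$$
\tfrac c2\|f_{[\e]}\|_1\le\nm{\mu*f}+\|\mu\|\,\nm{f-f_{[\e]}}.
$$
Let $\e\to0$ and use \eqref{trunc}.
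\end{proof}

\begin{definition}
Let $\cA$ be the Hausdorff completion, with respect to $\nm\cdot$, of the algebra of bounded sequences of central measures. This is a commutative unital Banach algebra. Its spectral radius, denoted by $\rho$, is a continuous seminorm. Let $\cH$ be the Hausdorff completion of $\cJ$ with respect to $\|\cdot\|_2$.
\end{definition}

Left convolution defines a $*$-representation $\lambda$ of $\cE$ on the Hilbert space $\cH$, and
\begin{equation}\label{op}
\|\lambda(\sigma)\|\le\nm\sigma.
\end{equation}
Indeed, given $\e>0$, write $\sigma=\sigma'+g$ with $\lim\|\sigma'_n\|\le\nm\sigma$, $\|g\|_\infty\le\e$ and $\|g\|_1\le2\sup\|\sigma_n\|$. For $h\in\cJ$ we have $\|\sigma'*h\|_2\le\nm\sigma\,\|h\|_2$, while $\|g*h\|_2^2\le\e\|g\|_1\|h\|_1^2$ tends to zero with $\e$.

\section{Approximate subgroups and the spectral radius}\label{sec-radius}

In this section we prove that $\rho(e)=\|\lambda(e)\|$ for every central $e\in\cJ$. The passage from subexponential growth to such an equality is A.~Hulanicki's argument \cite{hulanicki}, and our task is to find the growth condition. Following E.~Hrushovski \cite{hrushovski}, we work with approximate subgroups of an ultrapower.

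Let $\cG$ be the ultrapower of $G$. An \emph{internal set} is an ultraproduct $A\subset\cG$ of Borel sets $A_n$; it is \emph{open} if the $A_n$ are open. The formula $\nu(A)=\lim m_n(A_n)$ defines a finitely additive measure on internal sets, invariant under translations and inversion. For an arbitrary $X\subset\cG$, let $\nu^*(X)$ be the infimum of $\nu(A)$ over the internal sets $A\supset X$.

The group $\cG$ acts unitarily on $\cH$ by left translations $L_x$ and by conjugations. Multiplication by the indicator of an internal set is an orthogonal projection in $\cH$. For $g,h\in\cJ$ the functions $g_n*h_n$ are continuous, and at a point $x=(x_n)\in\cG$ we have
\begin{equation}\label{coeff}
g*h(x):=\lim g_n*h_n(x_n)=\langle g,L_xh^*\rangle.
\end{equation}

\begin{definition}
An \emph{approximate subgroup} is a symmetric open internal set $H$ such that $0<\nu(H)<\infty$ and $H^2\subset FH$ for a finite set $F$. Two approximate subgroups are \emph{commensurable} if each is covered by finitely many left translates of the other. Let $\kappa$ be a commensurability class and $H\in\kappa$. A subset of $\cG$ is \emph{$\kappa$-bounded} if it is covered by finitely many left translates of $H$. We denote by $S_\kappa$ the group of all $x\in\cG$ such that $xHx^{-1}\in\kappa$.
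\end{definition}

Clearly $H\subset S_\kappa$. Products and inverses of $\kappa$-bounded subsets of $S_\kappa$ are $\kappa$-bounded.

We will use Ruzsa's covering argument. If $B$ is internal, $\nu(B)>0$ and $\nu^*(XB)<\infty$, then a maximal family of disjoint sets $xB$, $x\in X$, is finite. Hence
\begin{equation}\label{ruzsa}
X\subset FBB^{-1}\qquad\text{for a finite set }F\subset X.
\end{equation}

\begin{lemma}\label{comm}
Let $H\in\kappa$ and $H'$ be approximate subgroups, and let $x,y\in\cG$.

\textup{(i)} If $\nu(xH\cap yH')>0$, then $H'\in\kappa$.

\textup{(ii)} If $e\in\cJ$ is central and $\|e1_{xH}\|_2>0$, then $x\in S_\kappa$.
\end{lemma}

\begin{proof}
(i) The set $B=(xH\cap yH')^{-1}x$ lies in $H$ and has positive measure, and $BB^{-1}\subset H'^2$. By \eqref{ruzsa}, $H$ is covered by finitely many left translates of $H'^2$, and so of $H'$. The converse follows by symmetry.

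(ii) For $h\in H$ the set $hxH^2$ contains $h(xH)h^{-1}$. As $e$ is central, $\|e1_{hxH^2}\|_2\ge\|e1_{xH}\|_2$. So a maximal disjoint family of the sets $hxH^2$ is finite, and $H$ is covered by finitely many left translates of $xH^4x^{-1}$. Then some left translate of $xHx^{-1}$ meets $H$ in a set of positive measure, and (i) applies.
\end{proof}

Let $P_\kappa$ be the supremum of the projections given by $\kappa$-bounded internal sets. By Lemma \ref{comm}(i), the projections $P_\kappa$ are mutually orthogonal; set $P=\sum_\kappa P_\kappa$. They commute with all $L_x$, and $P_\kappa$ commutes with the conjugations by elements of $S_\kappa$.

\begin{lemma}\label{flat}
For all $M,\alpha>0$ there is $\eta>0$ with the following property. If $g,h\in\cJ$ have $L_1$- and $L_\infty$-norms at most $M$, and $\|Pg\|_2\le\eta$, then $\|g*h\|_2\le\alpha$.
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $2M(\theta M)^{1/2}\le\alpha/2$, and consider the internal sets $A=\{|g|>\theta\}$ and $B=\{|h|>\theta\}$. Their measures are at most $M/\theta$. The functions $g-g_{[\theta]}$ and $h-h_{[\theta]}$ have $L_2$-norms at most $(\theta M)^{1/2}$, so
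$$
\|g*h\|_2\le M^2\|1_A*1_B\|_2+\alpha/2.
$$
Suppose that $\|g*h\|_2>\alpha$. Then $\|1_A*1_B\|_2>\alpha/(2M^2)$. Since $\|1_A*1_B\|_2^2\le\nu(A)^2\nu(B)$, the number $\nu(A)$ is bounded below in terms of $M$ and $\alpha$.

Enlarge $A_n$ and $B_n$ to open sets, adding $m_n$-measure at most $1/n$, and apply Theorem \ref{bsg}, with $K$ depending only on $M$ and $\alpha$. We get an approximate subgroup $H$ and $x\in\cG$ such that $\nu(A\cap xH)\ge\beta$, where $\beta=\beta(M,\alpha)>0$. Then $\|Pg\|_2\ge\|g1_{xH}\|_2\ge\theta\beta^{1/2}$, and any $\eta<\theta\beta^{1/2}$ will do.
\end{proof}

\begin{definition}
A \emph{normal $\kappa$-set} is a symmetric $\kappa$-bounded subset of $S_\kappa$ which contains $1$ and is invariant under conjugation by $S_\kappa$. It need not be internal.
\end{definition}

The next proof uses the collecting process from Dietzmann's lemma on finite normal subsets of a group.

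\begin{lemma}\label{growth}
If a normal $\kappa$-set $X$ contains an internal set of positive measure, then $\limsup_{p\to\infty}\nu^*(X^p)^{1/p}\le1$.
\end{lemma}

\begin{proof}
Set $V=X^2$ and $Z=X^4$. All powers of $X$ are $\kappa$-bounded, so by \eqref{ruzsa} we have $Z\subset FV$ with a finite set $F\subset S_\kappa$. Let $q=\max(|F|,2)$.

Consider a product of $p\ge1$ elements of $Z$. For some $f\in F$, a number $l\ge p/q$ of the factors lie in $fV$. Write each of them as $fv$ with $v\in V$. Move these $v$'s to the right end of the product. They are replaced by conjugates, which still belong to $V$. Then move the $l$ letters $f$ to the left end. The other $p-l$ factors are replaced by conjugates, which still belong to $Z$. Thus the product lies in $f^lZ^{p-l}V^l$.

Repeat this with the factor from $Z^{p-l}$. After at most $1+q\log p$ steps no elements of $Z$ remain, and at each step there are at most $qp$ choices for $(f,l)$. Hence $V^{2p}=Z^p\subset W_pV^p$, where $|W_p|\le(qp)^{1+q\log p}$. It follows that
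$$
\nu^*(V^{2p})\le(qp)^{1+q\log p}\,\nu^*(V^p).
$$
By induction $\nu^*(V^{2^s})\le\exp(C(s+1)^3)$ with a constant $C$. As the sets $X^p$ increase with $p$, the lemma follows.
\end{proof}

\begin{theorem}\label{radius}
For every central $e\in\cJ$ we have $\rho(e)=\|\lambda(e)\|$.
\end{theorem}

\begin{proof}
The operator $\lambda(e)$ is normal, so $\|\lambda(e)\|\le\rho(e)$ by \eqref{op}. To prove the converse, set $u=e*e$, fix $\e>0$ and let $f=u_{[\e]}$. This is a central element of $\cJ$. It is enough to show that
\begin{equation}\label{goal}
\rho(f)\le\|\lambda(f)\|.
\end{equation}
Indeed, letting $\e\to0$ we then get $\rho(e)^2=\rho(u)\le\|\lambda(u)\|\le\|\lambda(e)\|^2$, by \eqref{trunc} and \eqref{op}.

\emph{Step 1: construction of normal sets.} For each class $\kappa$ define a function on $\cG$ by
$$
u_\kappa(x)=\langle P_\kappa e,L_xP_\kappa e^*\rangle.
$$
It is invariant under conjugation by $S_\kappa$, because $e$ and $e^*$ are central. Let $H\in\kappa$. By Lemma \ref{comm}(ii), the vectors $P_\kappa e$ and $P_\kappa e^*$ can be approximated in $\cH$ by $e1_{FH}$ and $e^*1_{FH}$, with finite sets $F\subset S_\kappa$. Therefore, for every $\theta>0$, the set $\{|u_\kappa|>\theta\}$ is contained in some $FH^2F^{-1}$. This is a $\kappa$-bounded subset of $S_\kappa$.

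We have $\sum_\kappa\sup|u_\kappa|\le\|e\|_2^2$. Choose distinct classes $\kappa_1,\dots,\kappa_N$ so that the remaining terms of this sum add up to at most $\e/4$, and set $\theta=\e/(4N)$. (If $u_\kappa=0$ for all $\kappa$, we take $N=0$ and omit the sets below.) Let $X_l$ be the union of $\{|u_{\kappa_l}|>\theta/2\}$, of its inverse and of $\{1\}$. This is a normal $\kappa_l$-set.

By \eqref{coeff}, there are $g,h\in\cJ$ with $\sup|g*h-u_{\kappa_l}|<\theta/4$. The ultraproduct $Y_l$ of the open sets $\{|g_n*h_n|>3\theta/4\}$ then satisfies
$$
\{|u_{\kappa_l}|>\theta\}\subset Y_l\subset X_l.
$$
In particular, $|\sum_\kappa u_\kappa|\le\e/2$ outside $Y_1\cup\dots\cup Y_N$.

\emph{Step 2: the support of $f$.} Let $D$ be the ultraproduct of the sets $\{|u_n|>\e\}$, with $Y_1\cup\dots\cup Y_N$ removed. We claim that $\nu(D)=0$.

Fix $\alpha>0$, and let $M\ge\max(\|e\|_1,\|e\|_\infty)$. Take $\eta$ from Lemma \ref{flat}, so small that also $\eta\|e\|_2\le\e/4$. There is a finite union $Y$ of left translates of approximate subgroups such that $\|Pe-e1_Y\|_2\le\eta$. For $g=e-e1_Y$ we have $\|Pg\|_2\le\eta$, so $\|g*e\|_2\le\alpha$. Moreover $(1-P)e=g-Pg$, and \eqref{coeff} gives
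$$
u(x)=\sum_\kappa u_\kappa(x)+g*e(x)-\langle Pg,L_xe^*\rangle.
$$
At every point of $D$ we have $|u|\ge\e$, whence $|g*e|\ge\e/4$. By Chebyshev's inequality, $\nu(D)\le25\alpha^2/\e^2$. As $\alpha$ is arbitrary, the claim follows.

\emph{Step 3: the powers of $f$.} By Step 2 there are $v_l\in\cJ$, vanishing outside $Y_l$, such that $\|f-\sum v_l\|_1=0$. We discard the indices with $\nu(Y_l)=0$.

Let $l\ne l'$. For every $x\in\cG$, the set $Y_l\cap xY_{l'}^{-1}$ is both $\kappa_l$-bounded and $\kappa_{l'}$-bounded, so it is null by Lemma \ref{comm}(i). Thus $v_l*v_{l'}$ vanishes at every point of $\cG$, which means that $\|v_l*v_{l'}\|_\infty=0$. Consequently, $f^{*p}$ differs from $w_p=\sum_lv_l^{*p}$ by an element on which both $\nm\cdot$ and $\|\cdot\|_2$ vanish.

The function $w_p$ is zero outside the open internal set $\bigcup_lY_l^p$. By the Cauchy--Schwarz inequality,
$$
\nm{f^{*p}}\le\|w_p\|_1\le\Big(\sum_l\nu^*(X_l^p)\Big)^{1/2}\|f^{*p}\|_2\le\Big(\sum_l\nu^*(X_l^p)\Big)^{1/2}\|\lambda(f)\|^{p-1}\|f\|_2.
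$$
Taking $p$-th roots and applying Lemma \ref{growth}, we obtain \eqref{goal}.
\end{proof}

\begin{corollary}\label{characters}
A character of $\cA$ which vanishes at $\mu$ vanishes at every central element of $\cJ$.
\end{corollary}

\begin{proof}
Let $\cJ_0$ be the set of central elements of $\cJ$. The closure of $\lambda(\cJ_0)$ is a commutative $C^*$-algebra $C_0(\Omega)$. The operator $\lambda(\mu)$ multiplies this algebra into itself, so it acts as a bounded continuous function $\widehat\mu$ on $\Omega$.

For $e\in\cJ_0$, Proposition \ref{below} gives $\nm{(\mu*e)^{*p}}\ge(c/2)^p\nm{e^{*p}}$. By Theorem \ref{radius},
$$
\|\lambda(\mu)\lambda(e)\|=\rho(\mu*e)\ge\tfrac c2\rho(e)=\tfrac c2\|\lambda(e)\|.
$$
Hence $|\widehat\mu|\ge c/2$ on $\Omega$.

Let $\chi$ be a character of $\cA$ which is not zero on $\cJ_0$. Since $|\chi(e)|\le\rho(e)=\|\lambda(e)\|$, its restriction to $\cJ_0$ is the evaluation at a point $\omega\in\Omega$. From $\chi(\mu*e)=\chi(\mu)\chi(e)$ we get $\chi(\mu)=\widehat\mu(\omega)\ne0$.
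\end{proof}

\section{Central measures}\label{sec-central}

We return to densities with respect to the probability measure $m$.

\begin{definition}
A central function $k\in L_1(G)$ is \emph{divisible at level $t$} if
$$
k=\mu*g+u+v
$$
with central functions $g,u,v$ such that $\|g\|_1\le6/c$, $\|u\|_1\le1/2$ and $\|v\|_\infty\le t$.
\end{definition}

Every bounded central function is divisible at the level $\|k\|_\infty$. The next proposition lowers the level without changing the other two bounds.

\begin{proposition}\label{descent}
For every $R>1$ there is $t(R)$ with the following property. Let $k,k'$ be central functions such that $\|k\|_1\le2$, $\|k'\|_1\le2$ and $k'*k=k$. If $k'$ is divisible at a level $t\ge t(R)$, then $k$ is divisible at the level $t/R$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $k_n$, $k_n'$ with levels $t_n\to\infty$. Form the algebra $\cA$ for these levels, and consider $k=(k_n)$ and $k'=(k'_n)$ as elements of $\cE_1$. We have $k'=\mu*g'+u'+v'$, where all terms are central, $\nm{u'}\le1/2$ and $v'\in\cJ$.

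If $\chi$ is a character of $\cA$ with $\chi(\mu)=0$, then $\chi(v')=0$ by Corollary \ref{characters}, so $|\chi(k')|\le1/2$. Thus $\mu$ and $1-k'$ lie in no common maximal ideal, and $\mu a+(1-k')b=1$ for some $a,b\in\cA$. Multiplying by $k$, we get $k=\mu ak$.

Approximating $a$ by a sequence of central measures, we find a central $g\in\cE_1$ such that $z=k-\mu*g$ satisfies $\nm z<1/2$. By Proposition \ref{below}, $\nm g\le\frac2c\big(2+\frac12\big)=5/c$. Let $\e=R^{-1}(1+\|\mu\|)^{-1}$ and write
$$
k=\mu*g_{[\e]}+z_{[\e]}+v,\qquad v=(z-z_{[\e]})+\mu*(g-g_{[\e]}).
$$
All terms are central. By \eqref{trunc}, $\|g_{[\e]}\|_1\le5/c$ and $\|z_{[\e]}\|_1<1/2$. The density of $v_n$ with respect to $t_nm$ is bounded by $1/R$. Therefore $k_n$ is divisible at the level $t_n/R$ for some $n$, a contradiction.
\end{proof}

To iterate this we need kernels of de la Vall\'ee Poussin type, with a universal $L_1$-bound and at most exponential growth. A \emph{trigonometric polynomial} is a linear combination of coefficients of irreducible representations of $G$.

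\begin{lemma}\label{kernels}
Let $E$ be a finite set of trigonometric polynomials. There are a constant $C\ge1$ and central functions $k_0,k_1,\dots$ such that $\int k_0f\,dm=f(1)$ for all $f\in E$, and
$$
\|k_s\|_1\le2,\qquad k_{s+1}*k_s=k_s,\qquad\|k_s\|_\infty\le C^{s+1}\qquad(s\ge0).
$$
\end{lemma}

\begin{proof}
Let $V$ be a finite-dimensional space of trigonometric polynomials which contains $E$ and the constants, and is invariant under left and right translations and complex conjugation. Let $V_p$ be the span of the pointwise products of $p$ elements of $V$, and $d(p)=\dim V_p$. By Hilbert's theorem, $d(p)$ is a polynomial in $p$ for large $p$. So there are integers $M,p_0\ge1$ such that $d((M+1)p)\le4d(Mp)$ for all $p\ge p_0$.

The orthogonal projection onto $V_p$ is the convolution with a real central function $D_p\in V_p$. It satisfies $D_p(x^{-1})=D_p(x)$ and $\|D_p\|_2^2=\|D_p\|_\infty=D_p(1)=d(p)$. Set $p_s=(2M+1)^sp_0$ and define the pointwise product
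$$
k_s=\frac{D_{(M+1)p_s}\,D_{Mp_s}}{d(Mp_s)}\in V_{p_{s+1}}.
$$
Then $\|k_s\|_1\le2$ by the Cauchy--Schwarz inequality, and $\|k_s\|_\infty\le d((M+1)p_s)\le C^{s+1}$ for a suitable $C$.

If $f\in V_{p_s}$ and $x\in G$, the function $y\mapsto D_{Mp_s}(xy^{-1})f(y)$ belongs to $V_{(M+1)p_s}$. It is reproduced by $D_{(M+1)p_s}$, and evaluation at $y=x$ gives $k_s*f(x)=f(x)$. This implies both remaining assertions.
\end{proof}

\begin{theorem}\label{central}
Let $G$ be a compact group and let $\mu\in M(G)$ be central. The following are equivalent:

\textup{(i)} $T_\mu$ is a tauberian operator on $L_1(G)$;

\textup{(ii)} there is a central measure $\gamma$ such that $\mu*\gamma-\delta_1\in L_1(G)$;

\textup{(iii)} $T_\mu$ is Fredholm.
\end{theorem}

\begin{proof}
We can assume that $G$ is infinite. Convolution with an integrable function is compact, so (ii) implies (iii), and (iii) implies (i).

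Assume (i), so that \eqref{taub} holds. Take a finite set $E$ of trigonometric polynomials and the kernels $k_s$ of Lemma \ref{kernels}. By Proposition \ref{descent}, if $k_{s+1}$ is divisible at a level $t$, then $k_s$ is divisible at the level $\max(t,t(R))/R$.

First let $R=2C$. For $N>s$ the function $k_N$ is divisible at the level $C^{N+1}$. Descending from $N$ to $s$, we see that $k_s$ is divisible at the level $\max\big(t(R),C^{N+1}R^{s-N}\big)$. As $N$ is arbitrary, all the $k_s$ are divisible at the level $t(2C)$.

Now descend again, with $R=2$. We see that $k_0$ is divisible at the level $\max\big(t(2),2^{-N}t(2C)\big)$ for every $N$, and so at the level $t(2)$. This level does not depend on $E$.

Thus for every $E$ we have $k_0=\mu*g_E+u_E+v_E$, where all terms are central, $\|g_E\|_1\le6/c$, $\|u_E\|_1\le1/2$ and $\|v_E\|_\infty\le t(2)$. As $E$ increases, $k_0$ tends to $\delta_1$ in the weak$^*$ topology of $M(G)$. Passing to a subnet, we obtain central measures $\beta,\sigma$ and a function $v\in L_\infty(G)$ such that
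$$
\delta_1=\mu*\beta+\sigma+v,\qquad\|\sigma\|\le1/2.
$$
The measure $\delta_1-\sigma$ is invertible, and (ii) holds with $\gamma=\beta*(\delta_1-\sigma)^{-1}$.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{central} fails for non-central measures on every compact group $G$ which has a quotient $G/N$ isomorphic to $SU(2)$. Lift the measure \eqref{def-mu} to an $N$-invariant measure on $G$ and add $\delta_1-m_N$, where $m_N$ is the Haar probability measure of $N$. The resulting operator is the direct sum of the operator of Theorem \ref{su2} and an identity operator.

The argument of Section \ref{sec-su2} uses the anticommutation of $i,j,k$ on odd functions, so it does not apply to $SO(3)$. We do not know whether a tauberian convolution operator which is not Fredholm exists on every non-abelian connected compact group.
\end{remark}

\end{document}
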